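\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The expansion speed of isotropic Brownian flows]{A formula for the expansion speed of isotropic Brownian flows in higher dimensions}
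\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a planar isotropic Brownian flow with a positive top Lyapunov exponent, all nontrivial compact connected sets are known to expand at one deterministic speed, and their time-scaled trajectories converge to a ball of Lipschitz functions. We show that both statements fail in high dimensions, and we compute the speed there. Under explicit conditions on the covariance, a $k$-dimensional submanifold of $\R^d$ with $k\le cd$ has almost surely a round limit shape of radius exactly $\sqrt{k(d-k)\beta_N}$, where $-\beta_N$ is the second derivative of the transverse covariance function at $0$. The formula extends to fractal sets. It is an upper bound for every isotropic Brownian flow, and it is exact for sets of small dimension whenever $d\ge3$, the top Lyapunov exponent is positive and correlations decay fast enough. For the Gaussian covariance, curves have speed $\sqrt{d-1}$ for all $d\ge13$, whereas balls have speed $(1+o(1))d/2$ as $d\to\infty$. We also determine the Hausdorff dimension of the set of points with a prescribed small velocity.
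\end{abstract}

\maketitle

\section{Introduction}

Isotropic Brownian flows (IBFs) describe transport by a random velocity field which is white in time, smooth in space and statistically invariant under rigid motions. Their covariance structure goes back to It\^o \cite{ito} and Yaglom \cite{yag}. Their local theory, including the Lyapunov spectrum, is due to Le Jan \cite{lj} and to Baxendale and Harris \cite{bh}.

Each particle of an IBF performs a Brownian motion, and yet a set of particles can spread ballistically. Answering a conjecture in \cite{cc}, Cranston, Scheutzow and Steinsaltz proved that the image of a bounded set grows at most linearly \cite{css00}, and that a nontrivial connected set does grow linearly if the top Lyapunov exponent is positive \cite{css99}. The lower bound was extended in \cite{ss}. Better upper bounds were obtained in \cite{ls} and \cite{sch}, the latter in terms of the box dimension of the initial set. These bounds do not match. In the plane, van Bargen \cite{vb}, building on the work of Dolgopyat, Kaloshin and Koralov on periodic flows \cite{dkk04}, showed that there is a deterministic speed $K$, common to all nontrivial bounded connected sets. Biskamp \cite{bis} then proved that the time-scaled trajectories converge in probability to the set of $K$-Lipschitz paths starting at $0$. The constant $K$ comes from subadditivity and is not explicit.

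Two questions are left by this work: what is the speed, and is it still independent of the initial set when $d\ge3$? We introduce an explicit function $K(\Delta)$ of a dimension parameter $\Delta\in[0,d]$. At integers $k\le d/2$ it equals
\[
K(k)=\sqrt{k(d-k)\beta_N}.
\]
Our \emph{upper bound} says that under any IBF a set of dimension $\Delta$ expands no faster than $K(\Delta)$. Our \emph{lower bound} says that this speed is attained as soon as an explicit inequality for the covariance holds. That inequality holds for small $\Delta$ in all dimensions $d\ge3$, given a positive top Lyapunov exponent and some decay of correlations. In high dimensions it holds for $\Delta\le cd$ if the covariance has a single length scale. In these cases the formula is an identity for fixed $d$. It shows that curves are strictly slower than surfaces, so the theorem of \cite{vb} does not extend to high dimensions. Neither does the theorem of \cite{bis}: a trajectory may rest for a while and then move faster than $K(\Delta)$. For the Gaussian covariance we prove in addition that $K(\Delta)$ is asymptotically correct as $d\to\infty$ for all $\Delta$, which covers balls. Finally, it was shown in \cite{dkk02}, for periodic flows, that the points escaping at some linear rate have full Hausdorff dimension. For IBFs we find the dimension of the set of points with each given small velocity.

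The formula has a simple interpretation. The mean volume of a $k$-dimensional surface grows at the exponential rate $p=k(d-k)\beta_N/2$; see \cite{lj,va}. If the unit pieces of the surface moved independently, they would form a branching Brownian motion, whose speed is $\sqrt{2p}$ and whose paths obey an energy constraint \cite{git}. The pieces are in fact all driven by the same field, and the task is to show that this does not slow them down. Several of our tools are borrowed. The upper bound adapts the covering argument of Douady and Oesterl\'e \cite{do} to the inverse flow. The lower bound uses an integral estimate of Falconer \cite{fal} and a truncated second moment of the kind used for branching Brownian motion and multiplicative chaos \cite{bra,ber}. That transience can make a common environment harmless is known from directed polymers \cite{bol} and from branching random walks in random environment \cite{cy}.

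Section \ref{sec:prel} fixes the setting, and Section \ref{sec:main} states the results. Section \ref{sec:svf} computes the mean growth of the singular value function. The main theorem is proved in Section \ref{sec:proof}, with the upper bound in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:further} treats balls and prescribed velocities. The estimates on the covariance are in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Isotropic Brownian flows}

The standard facts recalled here can be found in \cite{bh,kun,lj}. Let $d\ge2$, and let $M(t,x)$ be a centered $\R^d$-valued Gaussian field with
\[
\E[M_i(t,x)M_j(u,y)]=(t\wedge u)\,b_{ij}(y-x).
\]
We assume that $b$ is smooth with bounded derivatives, that $b(x)=O^Tb(Ox)O$ for all orthogonal $O$, that $b(0)=I$, and that $b(x)\to0$ as $|x|\to\infty$. The IBF with covariance tensor $b$ is the flow of smooth diffeomorphisms solving
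\[
\f_{u,t}(x)=x+\int_u^tM(\dx t',\f_{u,t'}(x)),\qquad u\le t.
\]
We put $\f_{t,u}=\f_{u,t}^{-1}$ and $\f_t=\f_{0,t}$. The flow has independent stationary increments, and its law is invariant under rigid motions. The suprema of $|\f_t(x)|$ and $\|D\f_t(x)\|$ over bounded sets of $(t,x)$ have moments of all orders. By \cite[(3.7)]{bh}, for each $T>0$ we have the time reversal property
\begin{equation}\label{eq:rev}
(\f_{T-u,T-t})_{0\le u\le t\le T}\ \overset{\text{law}}{=}\ (\f_{u,t})_{0\le u\le t\le T}.
\end{equation}

For $|z|=r$, the matrix $b(z)$ acts as a scalar $B_L(r)$ on $z$ and as a scalar $B_N(r)$ on the orthogonal complement of $z$. We have $B_L(r)<1$ for $r>0$. The numbers $\beta_L=-B_L''(0)$ and $\beta_N=-B_N''(0)$ are positive, and the Lyapunov exponents are
\[
\mu_i=\tfrac12\bigl((d-i)\beta_N-i\beta_L\bigr),\qquad i=1,\dots,d.
\]
For $x\ne y$ the difference $Z_t=\f_t(y)-\f_t(x)$ is a diffusion in $\R^d\setminus\{0\}$ with generator $\cL=\sum_{i,j}(\delta_{ij}-b_{ij}(z))\partial_i\partial_j$. On radial functions, which we identify with functions of $r$,
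\[
\cL F=(1-B_L)F''+(d-1)\frac{1-B_N}{r}F'.
\]
In particular, $\log|Z_t|$ has bounded drift and bounded variance rate. We call the IBF with $b(z)=e^{-|z|^2/2}I$ the \emph{Gaussian flow}. It has $\beta_L=\beta_N=1$.

Throughout, $\X\subset\R^d$ is nonempty and compact, $B(y,r)$ is a closed ball, and $c,C$ are positive constants which may change from line to line. Almost surely, for every $\tau>0$,
\begin{equation}\label{eq:apriori}
\sup_{x\in\X,\ t\le T}|\f_t(x)|=O(T),\qquad
\sup_{x\in\X,\ t\le T,\ |t'-t|\le\tau}|\f_{t'}(x)-\f_t(x)|=o(T).
\end{equation}
The first bound is proved in \cite{css00}. For the second, the moment bounds above, a union bound and the Borel--Cantelli lemma show that for all large integers $n$ no point of $B(0,n^2)$ moves further than $\sqrt n$ during $[n,n+\tau+1]$.

\subsection{Time-scaled trajectories}

As in \cite{bis}, let
\[
F_T(\X)=\bigl\{[0,1]\ni t\mapsto T^{-1}\f_{tT}(x)\ :\ x\in\X\bigr\},
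\]
and let $\Lip(v)$ be the set of $v$-Lipschitz paths $f:[0,1]\to\R^d$ with $f(0)=0$. Distances between paths refer to the supremum norm. Let $\cS(K)$ be the set of absolutely continuous paths with $f(0)=0$ and
\[
\int_0^t|f'(u)|^2\,\dx u\le K^2t\qquad\text{for all }t\in[0,1].
\]
This set is compact and contains $\Lip(K)$. For both sets, the endpoints $f(1)$ fill exactly $B(0,K)$.

We say that $\X$ \emph{has speed} $K$ if $T^{-1}\f_T(\X)\to B(0,K)$ almost surely in the Hausdorff distance. We say that $\X$ \emph{has dimension} $\Delta$ if its Hausdorff dimension $\dim_H\X$ and its upper box dimension both equal $\Delta$.

\subsection{Admissible pairs}

The lower bound requires decay of correlations: for some $a_0>0$,
\begin{equation}\label{eq:decay}
\|b(z)\|+\|Db(z)\|+\|D^2b(z)\|=O(|z|^{-2-a_0})\qquad\text{as }|z|\to\infty.
\end{equation}
It also requires that two particles separate quickly compared with the strength of their interaction. To express this, let $\mathcal H_s$ be the set of symmetric matrices $H$ with $0\le H\le I$ and $\tr H\le s$. For $z\neq0$, $\theta\in\R^d$ and $H,H'\in\mathcal H_s$ define a vector $U$ and a number $V$ by
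\begin{align*}
U_i&=-\sum_{j,l}(H+H')_{jl}\,\partial_lb_{ij}(z),\\
V&=\langle\theta,b(z)\theta\rangle+\sum_{i,j,l}\theta_i(H'-H)_{jl}\,\partial_lb_{ij}(z)-\sum_{i,j,l,m}H_{ij}H'_{lm}\,\partial_j\partial_mb_{il}(z).
\end{align*}
We shall attach a change of measure to each of two particles. Then $V$ will be the covariation of these changes of measure, and $U$ the drift which they give to $Z$.

A \emph{gauge} is a smooth function $\ell$ on $(0,\infty)$ with $\ell'(r)=1/r$ outside a compact subinterval. Thus $e^{-\gamma\ell(r)}$ is comparable to $r^{-\gamma}$. With $r=|z|$, put
\[
\Psi_\gamma=\gamma\cL\ell-\gamma^2(1-B_L)(\ell')^2+\gamma\ell'\,\frac{\langle U,z\rangle}{r}-V,
\]
so that
\begin{equation}\label{eq:psi}
(\cL+U\cdot\nabla+V)\,e^{-\gamma\ell}=-\Psi_\gamma\,e^{-\gamma\ell}.
\end{equation}

\begin{definition}
A pair $(s,v)$ of nonnegative numbers is \emph{admissible} if \eqref{eq:decay} holds and there are a gauge $\ell$ and positive numbers $\gamma\ge s$ and $\eta$ such that
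\[
\Psi_\gamma\ge\frac{\eta}{1+|z|^2}\qquad\text{for all }z\ne0,\ |\theta|\le v,\ H,H'\in\mathcal H_s.
\]
\end{definition}

Admissibility is preserved when $s$ or $v$ is decreased. By \eqref{eq:decay}, it is also preserved when $v$ is increased slightly. Taking $\theta=0$, $H=H'=0$ and $z\to0$ shows that it implies $\mu_1>0$. Sufficient conditions are given in Lemma \ref{lem:adm}.

\section{Main theorem}\label{sec:main}

Write $\{s\}$ for the fractional part of $s$. For $s,\Delta\in[0,d]$ define
\begin{equation}\label{eq:K}
p(s)=\frac{\beta_N}{2}\,s(d-s)-\frac{\beta_L+\beta_N}{2}\,\{s\}(1-\{s\}),\qquad
K(\Delta)=\Bigl(2\max_{0\le s\le\Delta}p(s)\Bigr)^{1/2}.
\end{equation}
Both functions are continuous, and $p(d-s)=p(s)$. On $[0,1]$ we have $2p(s)=2\mu_1s+\beta_Ls^2$. Moreover $K(k)^2=k(d-k)\beta_N$ for integers $k\le d/2$, and $K(d)^2=\lfloor d^2/4\rfloor\beta_N$.

\begin{theorem}\label{thm:main}
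Let $\f$ be an IBF on $\R^d$, $d\ge2$, let $\X$ be compact, and let $0<\Delta\le d$.
\begin{enumerate}
\item[(i)] If the upper box dimension of $\X$ is at most $\Delta$, then almost surely
\[
\lim_{T\to\infty}\ \sup_{g\in F_T(\X)}\dist\bigl(g,\cS(K(\Delta))\bigr)=0.
\]
\item[(ii)] If $\dim_H\X\ge\Delta$ and $(\Delta,v)$ is admissible, $v>0$, then almost surely
\[
\lim_{T\to\infty}\ \sup_{f\in\cS(K(\Delta))\cap\Lip(v)}\dist\bigl(f,F_T(\X)\bigr)=0.
\]
\item[(iii)] If $\X$ has dimension $\Delta$ and $(\Delta,K(\Delta))$ is admissible, then $\X$ has speed $K(\Delta)$. In this case there is no $K'$ such that $F_T(\X)$ converges in probability to $\Lip(K')$.
\end{enumerate}
\end{theorem}

For high dimensions we use the following single-scale condition with a constant $C_0\ge1$. For all $z\ne0$, $r=|z|$, and all unit vectors $e,e'$, in the operator norm,
\begin{gather}
1-B_N(r)\ge\frac{r^2}{C_0(1+r^2)},\qquad 1-B_L(r)\le C_0(1-B_N(r)),\label{eq:one1}\\
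\|b(z)\|+(1+r^{-1})\|\partial_eb(z)\|+\|\partial_e\partial_{e'}b(z)\|\le\frac{C_0}{1+r^2}.\label{eq:one2}
\end{gather}
It holds with $C_0$ independent of $d$ for the Gaussian flow, and also for the volume preserving flow with $b(z)=e^{-|z|^2/2}\bigl(I+(zz^T-|z|^2I)/(d-1)\bigr)$.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\ge3$ and $\mu_1>0$, and assume \eqref{eq:decay}. There is $\Delta_0>0$ such that every compact set of dimension $\Delta\in(0,\Delta_0]$ has speed $\sqrt{2\mu_1\Delta+\beta_L\Delta^2}$.
\item[(b)] For every $C_0$ there is $c>0$ with the following property. If \eqref{eq:decay}, \eqref{eq:one1} and \eqref{eq:one2} hold and $1\le k\le cd$, then every compact $k$-dimensional $C^1$ submanifold, with or without boundary, has speed $\sqrt{k(d-k)\beta_N}$.
\item[(c)] For the Gaussian flow with $d\ge13$, every compact $C^1$ curve has speed $\sqrt{d-1}$. If $\dim_H\X>1$, then $\liminf_{T}T^{-1}\sup_{x\in\X}|\f_T(x)|>\sqrt{d-1}$ almost surely.
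\end{enumerate}
\end{corollary}

Sets of large dimension are not covered by the corollary. For the Gaussian flow, \eqref{eq:K} still gives their speed to leading order.

\begin{theorem}\label{thm:ball}
For every $\eps>0$ there is $d_0$ such that the Gaussian flow in dimension $d\ge d_0$ satisfies, for every compact $\X$, almost surely
\[
\liminf_{T\to\infty}\frac1T\sup_{x\in\X}|\f_T(x)|\ge(1-\eps)K(\dim_H\X).
\]
In particular, if $\X$ has an interior point, then the lower and upper limits of $T^{-1}\sup_{x\in\X}|\f_T(x)|$ lie between $(1-\eps)(d-1)/2$ and $d/2$.
\end{theorem}

For $\theta\in\R^d$ let $\mathcal B_\theta=\{x\in\R^d:\f_t(x)/t\to\theta\}$.

\begin{theorem}\label{thm:dim}
Suppose that $(\Delta_0,K(\Delta_0))$ is admissible and that $K$ is strictly increasing on $[0,\Delta_0]$. If $0<\Delta<\Delta_0$ and $|\theta|=K(\Delta)$, then $\dim_H\mathcal B_\theta=d-\Delta$ almost surely. In particular, under the assumptions of Corollary \ref{cor:main}(a), for each sufficiently small $\theta\ne0$,
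\[
\dim_H\mathcal B_\theta=d-\frac{\sqrt{\mu_1^2+\beta_L|\theta|^2}-\mu_1}{\beta_L}\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
Part (i) of Theorem \ref{thm:main} shows that the planar constant of \cite{vb,bis} is at most $\sqrt{\beta_N}$. We do not claim equality there, nor an exact value for balls in a fixed dimension. Parts (i) and (ii) do not decide which paths with slopes above $v$ occur. The gap is small in high dimensions: replacing $f'$ by $0$ where $|f'|>v$ moves $f\in\cS(K)$ by at most $K^2/v$, and in Corollary \ref{cor:main}(b) one can take $K/v=O(\sqrt{k/d})$.
\end{remark}

\section{Singular value function}\label{sec:svf}

Let $s=k+\lambda\in[0,d]$, where $k$ is an integer and $0\le\lambda<1$. For an invertible matrix $A$ with singular values $\sigma_1\ge\dots\ge\sigma_d$ put
\begin{gather*}
\omega_s(A)=\sigma_1\cdots\sigma_k\,\sigma_{k+1}^\lambda,\qquad
J_s(A)=|Ae_1\wedge\dots\wedge Ae_k|^{1-\lambda}\,|Ae_1\wedge\dots\wedge Ae_{k+1}|^\lambda,\\
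\Phi_s(A)=\int_{O(d)}J_s(AO)\,\dx O.
\end{gather*}
Here $\dx O$ is normalized Haar measure. Empty products and factors with exponent $0$ equal $1$. The function $\Phi_s$ is invariant under orthogonal maps on both sides. If $A=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$, then $|AOe_1\wedge\dots\wedge AOe_j|$ lies between $\sigma_1\cdots\sigma_j|\det(O_{il})_{i,l\le j}|$ and $\sigma_1\cdots\sigma_j$. Hence
\begin{equation}\label{eq:comp}
c\,\omega_s\le\Phi_s\le\omega_s.
\end{equation}
For noninteger $s\in(0,d)$, Falconer's estimate \cite[Lemma 2.2]{fal}, written in polar coordinates, states that
\begin{equation}\label{eq:falconer}
\int_{|e|=1}|Ae|^{-s}\,\dx e\le\frac{C}{\omega_s(A)}.
\end{equation}
The constants in \eqref{eq:comp} and \eqref{eq:falconer} depend only on $d$ and $s$. We write $\cE(N)=\exp(N-\frac12\langle N\rangle)$ for the stochastic exponential. The next lemma is a form of the computation of the Lyapunov exponents in \cite{lj,bh}.

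\begin{lemma}\label{lem:svf}
Fix $x\in\R^d$ and $O\in O(d)$. Let $A_t=D\f_t(x)$ and $G_t=\int_0^tDM(\dx u,\f_u(x))$. The processes $(A_t)$ and $(\f_t(x))$ are independent, and there is an adapted process $H_t\in\mathcal H_s$ such that
\[
J_s(A_tO)=e^{p(s)t}\,\cE\Bigl(\int_0^\cdot\tr(H_u\,\dx G_u)\Bigr)_t.
\]
In particular, $\E\,\Phi_s(A_t)=e^{p(s)t}$.
\end{lemma}

\begin{proof}
The pair $(\f_t(x),G_t)$ is a continuous martingale with constant covariation rates. Since $Db(0)=0$, its two components are independent Brownian motions, and
\[
\frac{\dx}{\dx t}\langle G_{ij},G_{lm}\rangle=-\partial_j\partial_mb_{il}(0)=\beta_N\delta_{il}\delta_{jm}+\frac{\beta_L-\beta_N}{2}(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{jl}).
\]
As $\dx A=\dx G\,A$, the independence follows. Let $\Pi^j_t$ be the orthogonal projection onto the span of $A_tOe_1,\dots,A_tOe_j$. It\^o's formula for the logarithm of the Gram determinant gives
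\[
\dx\log J_j(A_tO)=\tr(\Pi^j\dx G)+\tfrac12\bigl(\|(I-\Pi^j)\,\dx G\,\Pi^j\|_{HS}^2-\tr(\Pi^j\dx G\,\Pi^j\dx G)\bigr).
\]
The second term equals
\[
\tfrac12\bigl(j(d-j)\beta_N-j\beta_L-\tfrac12j(j-1)(\beta_L-\beta_N)\bigr)\dx t=(\mu_1+\dots+\mu_j)\,\dx t.
\]
With $H=(1-\lambda)\Pi^k+\lambda\Pi^{k+1}$ we obtain
\[
\dx\log J_s(A_tO)=\tr(H\dx G)+(\mu_1+\dots+\mu_k+\lambda\mu_{k+1})\,\dx t.
\]
The martingale term has the constant variance rate $\frac12(\beta_L+\beta_N)(k+\lambda^2)+\frac12(\beta_L-\beta_N)s^2$. Adding half of this to the drift gives $p(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Upper bound}\label{sec:upper}

Here we prove part (i). We first cover the image of a small ball efficiently, keeping track of displacements (Lemma \ref{lem:cover}). Applied to the inverse flow, this shows that the fast initial points form a small set, which is unlikely to meet $\X$ (Lemma \ref{lem:hit}). Given a block length $\tau$ and vectors $\theta_1,\dots,\theta_n$, write
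\[
S_n(x)=\sum_{j=1}^n\Bigl(\langle\theta_j,\f_{j\tau}(x)-\f_{(j-1)\tau}(x)\rangle-\frac\tau2|\theta_j|^2\Bigr).
\]

\begin{lemma}\label{lem:cover}
Let $s\in[0,d]$, $\Lambda>\max_{[s,d]}p$ and $v>0$. There are $\tau>0$ and $\eps\in(0,1]$ such that for all $n$, all $\theta_1,\dots,\theta_n\in B(0,v)$ and all $h\in\R$, the set
\[
\{\f_{n\tau}(x):|x|\le\eps,\ S_n(x)\ge h\}
\]
has a finite random cover by balls of radii $r_i\le\eps$ with $\E\sum_ir_i^s\le e^{\Lambda n\tau-h}$.
\end{lemma}

\begin{proof}
Consider first one block and one ball $B(y,r)$ with $r\le\eps$. Put $A=D\f_\tau(y)$ and
\[
\alpha_i=\sigma_i(A)+\sup_{x\in B(y,\eps)}\|D\f_\tau(x)-A\|,\qquad
\zeta=\eps+\sup_{x\in B(y,\eps)}|\f_\tau(x)-\f_\tau(y)|.
\]
The image $\f_\tau(B(y,r))$ lies in a rectangular box with half-sides $\alpha_1r,\dots,\alpha_dr$. Let $m=\lceil s\rceil$ and $r'=r\min(\alpha_m,1)$, with $r'=r$ if $s=0$. The \emph{children} of $B(y,r)$ are those balls of radius $r'$ with centers in $(r'/\sqrt d)\mathbf Z^d$ which meet the image. They cover the image, and their number $N$ is at most $C\prod_i\max(1,\alpha_ir/r')$, where $C$ depends only on $d$. Let $\alpha=\operatorname{diag}(\alpha_1,\dots,\alpha_d)$. If $s>0$ and $\alpha_m\le1$, then $N(r'/r)^s\le C\omega_s(\alpha)$. Otherwise $r'=r$ and $N\le C\omega_j(\alpha)$ for an integer $j\ge m$. In both cases
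\[
N(r')^s\le Cr^sg,\qquad\text{where } g=\omega_s(\alpha)+\sum_{j=m}^d\omega_j(\alpha).
\]
For $|\theta|\le v$ and $x\in B(y,r)$ we also have
\[
\exp\bigl(\langle\theta,\f_\tau(x)-x\rangle-\tfrac\tau2|\theta|^2\bigr)\le Q_\theta:=\exp\bigl(\langle\theta,\f_\tau(y)-y\rangle-\tfrac\tau2|\theta|^2+v\zeta\bigr).
\]

The variable $g$ has all moments. So has $e^{v\zeta}$, by the Sobolev embedding $W^{1,2d}\subset L^\infty$ on a ball, applied to the functions $x\mapsto\exp\langle\vartheta,\f_\tau(x)\rangle$, $\vartheta\in\R^d$. As $\eps\downarrow0$, the product $ge^{v\zeta}$ therefore converges in $L^2$ to $g_0=\omega_s(A)+\sum_{j\ge m}\omega_j(A)$. By Lemma \ref{lem:svf} and \eqref{eq:comp},
\[
\lim_{\eps\downarrow0}\ \sup_{|\theta|\le v}\E[gQ_\theta]=\E g_0\le C\exp\bigl(\tau\max\nolimits_{[s,d]}p\bigr),
\]
with $C$ independent of $\tau$. Choose $\tau$ large and then $\eps$ small, so that $\E[N(r')^sQ_\theta]\le e^{\Lambda\tau}r^s$ for all $y$, $r\le\eps$ and $|\theta|\le v$.

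Now start from $B(0,\eps)$ with mark $1$. Form generation $j$ with the map $\f_{(j-1)\tau,j\tau}$, and give each child the mark of its parent times the parent's factor $Q_{\theta_j}$. By independence of the increments, the expected sum of $(\text{radius})^s\times(\text{mark})$ over generation $n$ is at most $e^{\Lambda n\tau}$. For $|x|\le\eps$, the point $\f_{n\tau}(x)$ lies in a ball of generation $n$ whose mark is at least $e^{S_n(x)}$. The balls with mark at least $e^h$ form the required cover.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $\Delta\in[0,d]$, $\Lambda>K(\Delta)^2/2$ and $v>0$. There are $\tau>0$ and $\eps\in(0,1]$ such that the following holds for all $n$, all $\theta_1,\dots,\theta_n\in B(0,v)$ and all $h$.
\begin{enumerate}
\item[(a)] For each $y$, the set $\Y_y=\{x:S_n(x)\ge h,\ \f_{n\tau}(x)\in B(y,\eps)\}$ has a random cover by balls of radii $r_i\le\eps$ with $\E\sum_ir_i^{d-\Delta}\le e^{\Lambda n\tau-h}$.
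\item[(b)] If $\vol(\X+B(0,r))=O(r^{d-\Delta})$ as $r\to0$, then $\PP(\max_\X S_n\ge h)\le Ce^{\Lambda n\tau-h}$, where $C$ does not depend on $n$, $h$ or the $\theta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetry of $p$ gives $\max_{[d-\Delta,d]}p=K(\Delta)^2/2$. By \eqref{eq:rev} and translation invariance, Lemma \ref{lem:cover} with $s=d-\Delta$ applies to the flow $t\mapsto\f_{n\tau,n\tau-t}$, the ball $B(y,\eps)$ and the vectors $-\theta_n,\dots,-\theta_1$. This is (a).

If $\max_\X S_n\ge h$, then $\Y_y$ meets $\X$ for all $y$ in some ball of radius $\eps$. Moreover, $\Y_y$ has the law of $\Y_0+y$. Thus
\[
\vol(B(0,\eps))\,\PP\bigl(\max\nolimits_\X S_n\ge h\bigr)\le\int\PP(\Y_y\cap\X\ne\varnothing)\,\dx y=\E\vol(\X-\Y_0)\le C\,\E\sum_ir_i^{d-\Delta},
\]
where $\X-\Y_0$ is the set of differences. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
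Write $K=K(\Delta)$. Fix $\delta>0$ and $\vartheta_1,\dots,\vartheta_m\in\mathbf Q^d$. The volume condition in Lemma \ref{lem:hit}(b) holds with any $\Delta'\in(\Delta,d]$ in place of $\Delta$, and it always holds with $\Delta'=d$. As $K(\cdot)$ is continuous, we may use the lemma with $\Lambda=K^2/2+\delta$.

Given integers $0\le n_0\le\dots\le n_m\le N$, take $n=n_m$, $\theta_j=0$ for $j\le n_0$, $\theta_j=\vartheta_i$ for $n_{i-1}<j\le n_i$, and $h=\Lambda n\tau+\delta N\tau$. The probability in (b) is at most $Ce^{-\delta N\tau}$, and there are at most $(N+1)^{m+1}$ choices. We apply the Borel--Cantelli lemma, round times to multiples of $\tau$ by \eqref{eq:apriori}, and let $\delta\downarrow0$. Almost surely, for all $m$ and all rational $\vartheta_i$,
\begin{equation}\label{eq:dual}
\sum_{i=1}^m\Bigl(\langle\vartheta_i,g(t_i)-g(t_{i-1})\rangle-\frac{|\vartheta_i|^2}{2}(t_i-t_{i-1})\Bigr)\le\frac{K^2t_m}{2}+o(1)
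\end{equation}
as $T\to\infty$, uniformly in $g\in F_T(\X)$ and $0\le t_0\le\dots\le t_m\le1$.

Take $m=1$ and $\vartheta_1=\pm je_l$ with $j\in\mathbf N$. Then each coordinate of $g(t_1)-g(t_0)$ has modulus at most $j(t_1-t_0)/2+K^2/(2j)+o(1)$. Also $g(0)\to0$ uniformly. By the Arzel\`a--Ascoli theorem, every sequence $g_n\in F_{T_n}(\X)$ with $T_n\to\infty$ has a uniformly convergent subsequence. For its limit $f$, optimizing \eqref{eq:dual} over the $\vartheta_i$ gives
\[
\sum_{i=1}^m\frac{|f(t_i)-f(t_{i-1})|^2}{t_i-t_{i-1}}\le K^2t
\]
for every partition $0=t_0<\dots<t_m=t\le1$. By Riesz's characterization of functions with a square integrable derivative, $f\in\cS(K)$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Here we prove part (ii). We weight each initial point by two factors. One steers its trajectory, and the other measures the growth of $s$-dimensional volume around it. The second moment is controlled by admissibility once two points have separated (Lemma \ref{lem:far}), and by Falconer's estimate before they separate (Lemma \ref{lem:near}). The sharp constant comes from the latter step. To make the probability of success close to one, we first let the flow spread out the initial measure (Lemma \ref{lem:spread}).

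Let $(\Delta,v)$ be admissible, with data $\ell,\gamma,\eta$. Take $\theta=0$ and $H=H'=0$. Then $\Psi_\alpha/\alpha$ is nonincreasing in $\alpha$, so
\begin{equation}\label{eq:super}
\cL e^{-\alpha\ell}\le-\frac{\alpha\eta}{\gamma}\,\frac{e^{-\alpha\ell}}{1+r^2},\qquad0<\alpha\le\gamma.
\end{equation}

\begin{lemma}\label{lem:spread}
For $0<\alpha\le\gamma$ there is $C$ such that $\E|Z_t|^{-\alpha}\le C(1+|Z_0|^{-\alpha})\,t^{-\alpha/4}$ for all $t\ge1$ and $Z_0\neq0$.
\end{lemma}

\begin{proof}
Let $F=e^{-\alpha\ell}$, $R\ge1$, and $F_R=\sup_{r\ge R}F(r)\le CR^{-\alpha}$. For every $r$ we have $F/(1+r^2)\ge(F-F_R)/(1+R^2)$. By \eqref{eq:super}, with $c=\alpha\eta/\gamma$, the process $e^{ct/(1+R^2)}(F(|Z_t|)-F_R)$ is a local supermartingale. It is bounded below on bounded time intervals. Hence $\E F(|Z_t|)\le F_R+e^{-ct/(1+R^2)}F(|Z_0|)$. Take $R=t^{1/4}$.
\end{proof}

Fix a noninteger $s\in(0,\Delta)$ and a number $\rho>0$ with $\rho^2<2p(s)$. Fix also $0<a\le\min(s,a_0,1)$. For a deterministic step function $\theta:[0,\infty)\to B(0,v)$ and a block length $\tau$, define
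\begin{align*}
q_n(x)&=\exp\Bigl(\int_0^{n\tau}\langle\theta(t),\dx\f_t(x)\rangle-\frac12\int_0^{n\tau}|\theta(t)|^2\,\dx t\Bigr),\\
m_n(x)&=\prod_{j=1}^ne^{-p(s)\tau}\,\Phi_s\bigl(D\f_{(j-1)\tau,j\tau}(\f_{(j-1)\tau}(x))\bigr),\qquad w_n(x)=q_n(x)m_n(x).
\end{align*}
By Lemma \ref{lem:svf}, $m_n(x)$ has mean one and is independent of the trajectory of $x$. Hence $w_n(x)\,\dx\PP$ is a probability measure, and under it
\[
W_t(x)=\f_t(x)-x-\int_0^t\theta(u)\,\dx u
\]
is a standard Brownian motion up to time $n\tau$. In what follows, constants do not depend on $n$ or $\theta$.

\begin{lemma}\label{lem:far}
For all $x\ne y$ we have $\E[w_n(x)w_n(y)]\le1+C(|x-y|^{-a}+|x-y|^{-\gamma})$.
\end{lemma}

\begin{proof}
Let $F=1+C_1e^{-a\ell}+C_2e^{-\gamma\ell}$. By \eqref{eq:psi},
\[
(\cL+U\cdot\nabla+V)F=V-C_1\Psi_ae^{-a\ell}-C_2\Psi_\gamma e^{-\gamma\ell}.
\]
The following bounds are uniform in $|\theta|\le v$ and $H,H'\in\mathcal H_s$. By \eqref{eq:decay} and \eqref{eq:super}, there is $R_0$ such that $\Psi_a\ge cr^{-2}$ and $V\le Cr^{-2-a}$ for $r\ge R_0$. Choose $C_1$ so that the first two terms have a nonpositive sum there. On $(0,R_0]$ both $V$ and $\Psi_a$ are bounded, because $U=O(r)$. On the same interval $\Psi_\gamma\ge c$ and $1+e^{-a\ell}\le Ce^{-\gamma\ell}$. So for large $C_2$,
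\begin{equation}\label{eq:F}
(\cL+U\cdot\nabla+V)F\le0\qquad\text{for all }z\ne0.
\end{equation}

Enlarge the initial $\sigma$-algebra by independent Haar distributed matrices $O_j,O_j'$, $j\ge1$, independent of the flow. On the $j$th block apply Lemma \ref{lem:svf} to the trajectory of $x$ with $O_j$, and to that of $y$ with $O'_j$. This defines adapted processes $H_t,H'_t\in\mathcal H_s$. Put
\[
N_t=\int_0^t\langle\theta(u),M(\dx u,\f_u(x))\rangle+\int_0^t\tr\bigl(H_u\,DM(\dx u,\f_u(x))\bigr),
\]
and define $N'$ in the same way from $y$ and $H'$. The two integrals in $N$ are orthogonal. Therefore $w_n(x)w_n(y)$ is the average of $\cE(N)_{n\tau}\cE(N')_{n\tau}$ over the $O_j$ and $O_j'$. Differentiating the covariance of $M$ gives
\[
\dx\langle N,N'\rangle=V\,\dx t,\qquad\dx\langle Z,N+N'\rangle=U\,\dx t,
\]
with $U,V$ evaluated at $(Z_t,\theta(t),H_t,H_t')$. In the second identity the terms $(b-I)\theta$ and $(I-b)\theta$ have cancelled. By It\^o's formula and \eqref{eq:F}, $\cE(N)\cE(N')F(|Z|)$ is a nonnegative local supermartingale. Since $F\ge1$, we get $\E[w_n(x)w_n(y)]\le F(|x-y|)$.
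\end{proof}

\begin{lemma}\label{lem:near}
For every $\delta>0$ there are $\tau,\eps>0$ such that, for all $\theta$ and all $0<|x-y|\le\eps$,
\[
\E\bigl[m_1(x)w_1(y)\,|\f_\tau(x)-\f_\tau(y)|^{-s}\bigr]\le e^{-(p(s)-\delta)\tau}|x-y|^{-s}.
\]
\end{lemma}

\begin{proof}
We may take $y=0$ and $x=re$ with $|e|=1$. Let $A=D\f_\tau(0)$. As $r\to0$,
\[
\xi_r:=m_1(re)\,m_1(0)\Bigl(\frac{|\f_\tau(re)-\f_\tau(0)|}{r}\Bigr)^{-s}\longrightarrow\xi:=e^{-2p(s)\tau}\,\Phi_s(A)^2|Ae|^{-s}
\]
almost surely. All moments of $\xi_r$ are bounded in $r$, since $\log|Z_t|$ has bounded drift and variance rate. So $\xi_r\to\xi$ in $L^2$, and by isotropy this is uniform in $e$. We have $\E q_1(0)^2\le e^{v^2\tau}$, and $q_1(0)$ is independent of $A$. Hence $\E[q_1(0)\xi_r]\to\E\xi$, uniformly in $e$ and $\theta$.

By isotropy $\E\xi$ does not depend on $e$. Average over $e$ and use \eqref{eq:falconer}, \eqref{eq:comp} and Lemma \ref{lem:svf} to get
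\[
\E\xi\le Ce^{-2p(s)\tau}\,\E\Phi_s(A)=Ce^{-p(s)\tau},
\]
with $C$ independent of $\tau$. Choose $\tau$ with $C<e^{\delta\tau}$, and then $\eps$ small.
\end{proof}

For a compactly supported probability measure $\nu$ put
\[
I(\nu)=\iint\bigl(|x-y|^{-s}+|x-y|^{-a}\bigr)\,\nu(\dx x)\,\nu(\dx y).
\]
We call the step function $\theta$ a \emph{control} if $|\theta|\le v$ and $\int_0^t|\theta|^2\le\rho^2t$ for all $t\ge0$.

\begin{lemma}\label{lem:second}
There are $c,C$ such that for every control $\theta$, every $\nu$ and every $R\ge1$,
\[
\PP\bigl(\exists x\in\operatorname{supp}\nu:\ |W_t(x)|\le R+t^{3/4}\text{ for all }t\ge0\bigr)\ge1-CR^{-c}-CR\,I(\nu).
\]
\end{lemma}

\begin{proof}
Assume $I(\nu)<\infty$. Put $\delta=(p(s)-\rho^2/2)/3$, and take $\tau,\eps$ from Lemma \ref{lem:near}. Let $\Gamma_n(x)$ be the event that
\[
|W_t(x)|\le R+t^{3/4}\ \text{ for }t\le n\tau,\qquad q_j(x)\le Re^{(\rho^2/2+\delta)j\tau}\ \text{ for }j\le n,
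\]
and let $\Sigma_n=\int w_n(x)\mathbf 1_{\Gamma_n(x)}\,\nu(\dx x)$.

\emph{First moment.} Under $w_n(x)\,\dx\PP$ the first condition fails with probability at most $C/R$, because $\sup_t(|W_t|-t^{3/4})$ is integrable for a Brownian motion $W$. Since $\theta$ is a control,
\[
\log q_j(x)\le\int_0^{j\tau}\langle\theta,\dx W\rangle+\frac{\rho^2j\tau}{2}.
\]
So the second condition can fail only if $\int_0^t\langle\theta,\dx W\rangle>\delta t+\log R$ for some $t$. By the exponential martingale inequality this has probability at most $R^{-2\delta/v^2}$. Hence $\E\Sigma_n\ge1-CR^{-c}$.

\emph{Second moment.} If $|x-y|>\eps$, Lemma \ref{lem:far} gives $\E[w_n(x)w_n(y)]\le1+C|x-y|^{-a}$. Now let $0<|x-y|\le\eps$. Let $n^*$ be the minimum of $n$ and the first $j$ with $|Z_{j\tau}|>\eps$. On $\Gamma_n(x)\cap\{n^*=j\}$ we replace $q_j(x)$ by its upper bound, and then drop $\Gamma_n(x)$. On $\{n^*=j\}$, the factors of $w_n(x)w_n(y)$ belonging to times after $j\tau$ have conditional expectation at most $C$. This follows from Lemma \ref{lem:far} for the shifted function $\theta$, which requires only $|\theta|\le v$. Thus
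\[
\E[w_n(x)w_n(y);\Gamma_n(x)]\le CR\sum_{j=1}^ne^{(\rho^2/2+\delta)j\tau}\,\E[m_j(x)w_j(y);n^*\ge j].
\]
The event $\{n^*\ge j\}$ is determined at time $(j-1)\tau$, and on it $|Z_{i\tau}|\le\eps$ for all $i<j$. The $j$th block contributes at most a constant factor, by the Cauchy--Schwarz inequality. Insert $1\le\eps^s|Z_{(j-1)\tau}|^{-s}$, and apply Lemma \ref{lem:near} successively to the blocks $j-1,\dots,1$. This gives
\[
\E[m_j(x)w_j(y);n^*\ge j]\le Ce^{-(p(s)-\delta)j\tau}|x-y|^{-s}.
\]
Since $\rho^2/2+2\delta-p(s)=-\delta$, the sum over $j$ is at most $C|x-y|^{-s}$. Altogether, $\E\Sigma_n^2\le1+CR\,I(\nu)$.

The inequality $\PP(\Sigma_n>0)\ge(\E\Sigma_n)^2/\E\Sigma_n^2$ now shows that the set of $x\in\operatorname{supp}\nu$ with $|W_t(x)|\le R+t^{3/4}$ for $t\le n\tau$ is nonempty with the asserted probability. These sets are compact and decrease in $n$, so the same bound holds for their intersection.
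\end{proof}

\begin{lemma}\label{lem:follow}
Let $\dim_H\X>s$. There are $c,C$ such that for every control $\theta$ and every $t_0\ge1$, with probability at least $1-Ct_0^{-c}$ some $x\in\X$ satisfies
\[
\Bigl|\f_{t_0+t}(x)-\f_{t_0}(x)-\int_0^t\theta(u)\,\dx u\Bigr|\le t_0+t^{3/4}\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
By Frostman's lemma, $\X$ carries a probability measure $\nu_0$ with $I(\nu_0)<\infty$. Its image $\nu$ under $\f_{t_0}$ satisfies $\E I(\nu)\le Ct_0^{-a/4}$, by Lemma \ref{lem:spread}. Condition on the flow up to time $t_0$, and apply Lemma \ref{lem:second} to $\nu$ and the subsequent flow, with $R=t_0^{a/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Since $\mu_1>0$, we have $K(\Delta)>0$. Let $0<\rho<K(\Delta)$. By continuity of $p$, there is a noninteger $s\in(0,\Delta)$ with $\rho^2<2p(s)$. Let $f\in\cS(\rho)\cap\Lip(v)$ be piecewise linear. For each $T$, the function $\theta(t)=f'(t/T)\mathbf 1_{\{t<T\}}$ is a control.

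Fix $\delta>0$, and apply Lemma \ref{lem:follow} with $T=T_m=(1+\delta)^m$ and $t_0=\sqrt{T_m}$. The failure probabilities are summable. Using \eqref{eq:apriori} on $[0,t_0]$, we find almost surely points $x_m\in\X$ with
\[
\sup_{t\le T_m}|\f_t(x_m)-T_mf(t/T_m)|=o(T_m).
\]
For $T\in[T_{m-1},T_m]$ the path $t\mapsto(T_m/T)f(tT/T_m)$ is within $2\delta v$ of $f$. Letting $\delta\downarrow0$, we conclude that $\dist(f,F_T(\X))\to0$ almost surely.

By Jensen's inequality, polygonal interpolation preserves $\cS(\rho)\cap\Lip(v)$. So the paths just treated, with all $\rho<K(\Delta)$, are dense in the compact set $\cS(K(\Delta))\cap\Lip(v)$. Taking finite nets gives the uniform statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(iii) and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Write $K=K(\Delta)>0$, and choose $v>K$ with $(\Delta,v)$ admissible. Evaluating (i) and (ii) at $t=1$ shows that $\X$ has speed $K$. If $F_T(\X)$ converged in probability to $\Lip(K')$, the endpoints would force $K'=K$. Consider the path which rests until time $1-K^2/v^2$ and then moves with velocity $ve_1$. It belongs to $\cS(K)\cap\Lip(v)$ and has positive distance from $\Lip(K)$. This contradicts (ii).
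\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We combine Theorem \ref{thm:main} with Lemma \ref{lem:adm}. In (a), $K(\Delta)^2=2\mu_1\Delta+\beta_L\Delta^2$ for $\Delta\le1$, and this tends to $0$ with $\Delta$. In (b), \eqref{eq:one2} gives $\beta_N\le C_0$, so $K(k)^2\le C_0kd$. Hence $(k,K(k))$ is admissible for $1\le k\le c_1^2d/C_0$, with $c_1$ as in Lemma \ref{lem:adm}(b). In (c), $K(1)^2+2=d+1<(d-2)^2/8$ for $d\ge13$. So $(\Delta,K(\Delta))$ is admissible for $\Delta=1$ and for slightly larger $\Delta$. For the latter, $K(\Delta)>K(1)$, because the right derivative of $2p$ at $1$ is $d-4$. The last assertion follows from part (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm:ball} and \ref{thm:dim}}\label{sec:further}

\subsection{Sets of large dimension}

In this subsection $\f$ is the Gaussian flow, $\chi(r)=e^{-r^2/2}$, and $\Delta=\dim_H\X$. Let $\bar\Delta=\min(\Delta,d/2)$, so that $K(\Delta)^2\le\bar\Delta(d-\bar\Delta)$. There is nothing to prove if $\Delta=0$. If $0<\Delta\le d/10$ and $d$ is large, then $(\Delta,K(\Delta))$ is admissible by Lemma \ref{lem:adm}(c), and Theorem \ref{thm:main}(ii) applies. We therefore assume $\Delta\ge d/10$. In this range we drop the volume factor, and we truncate the steering factor on very short time steps.

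Fix $\eta\in(0,1/2)$ and a large number $\kappa$, and put
\[
s=\bar\Delta-2,\qquad v^2=(1-\eta)\,s(d-3-s),\qquad\delta=\kappa/d^2.
\]
For large $d$ we have $d^2/50\le v^2\le d^2/4$ and $v^2\ge(1-2\eta)K(\Delta)^2$. Fix a unit vector $e$. Let $z^\perp$ be the component of $z$ orthogonal to $e$, and let $F(z)=|z^\perp|^{-s}$. Define
\[
\xi(x)=\langle\f_\delta(x)-x,e\rangle,\qquad\psi(u)=\exp\bigl(v\min(u-v\delta,0)\bigr),\qquad w(x)=\frac{\psi(\xi(x))}{\E\psi(\xi(x))}.
\]
Since $\E\psi(\xi)\ge\E[e^{v(\xi-v\delta)};\xi\le v\delta]=\frac12e^{-v^2\delta/2}$, we have
\begin{equation}\label{eq:g}
w(x)\le2\exp\bigl(g\xi(x)-gv\delta+v^2\delta/2\bigr)\qquad\text{for every }g\in[0,v].
\end{equation}
With $g=v$, this says that the law of $\xi(x)$ under $w(x)\,\dx\PP$ is at most twice the normal law with mean $v\delta$ and variance $\delta$. Hence
\begin{equation}\label{eq:mean}
\E[w(x)\xi(x)]\ge v\delta-2\sqrt\delta.
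\end{equation}
The heat semigroup preserves the inequalities $0\le\psi'\le v\psi$. So It\^o's formula gives
\begin{equation}\label{eq:repr}
w(x)=\cE\Bigl(\int_0^\cdot\theta_t\,\langle e,\dx\f_t(x)\rangle\Bigr)_\delta\qquad\text{with an adapted }\theta_t\in[0,v].
\end{equation}

\begin{lemma}\label{lem:step}
If $\kappa$ is large in terms of $\eta$, and $d$ is large in terms of $\eta$ and $\kappa$, then there is $c>0$ such that, whenever $z=y-x$ has $z^\perp\ne0$,
\[
\E[w(x)w(y)F(Z_\delta)]\le\Bigl(1-\frac{c}{1+|z|^2}\Bigr)F(z).
\]
\end{lemma}

\begin{proof}
For adapted $\theta_t,\theta_t'\in[0,v]$, let $\tilde\PP$ be the measure with density
\[
\cE\Bigl(\int_0^\cdot\theta_t\langle e,\dx\f_t(x)\rangle+\int_0^\cdot\theta'_t\langle e,\dx\f_t(y)\rangle\Bigr)_\delta.
\]
Under $\tilde\PP$, the process $Z$ has drift $(1-\chi)(\theta'-\theta)e$ and covariance rate $2(1-\chi)I$, where $\chi=\chi(|Z_t|)$. The Burkholder--Davis--Gundy inequality, whose constant does not depend on the dimension, gives $\tilde\E\sup_{t\le\delta}|Z_t-z|^4\le C_\kappa d^{-2}$. Here $C_\kappa$ depends only on $\kappa$. The process $Z^\perp$ is a time-changed Brownian motion in dimension $d-1$, and $2s\le d-3$. Therefore
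\[
F(Z_t)^2\quad\text{and}\quad F(Z_t)\exp\int_0^t\pi(|Z_u|)\,\dx u,\qquad\text{where }\pi(r)=s(d-3-s)\frac{1-\chi(r)}{r^2},
\]
are $\tilde\PP$-supermartingales.

Let $r=|z|$, let $h>0$, and let $\Theta$ be a function with values in $[0,2v^2]$. If $\sup_{t\le\delta}|Z_t-z|\le h$, we use the second supermartingale. On the complementary event we use the first one and the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{eq:freeze}
\tilde\E\Bigl[F(Z_\delta)\,e^{\int_0^\delta\Theta(|Z_t|)\dx t}\Bigr]\le F(z)\Bigl(\exp\Bigl(\delta\sup_{|r'-r|\le h}(\Theta-\pi)(r')\Bigr)+\frac{C_\kappa}{dh^2}\Bigr).
\end{equation}

\emph{The case $r\ge6$.} Take $\theta,\theta'$ from \eqref{eq:repr}. Then $w(x)w(y)$ is the density of $\tilde\PP$ times $\exp\int_0^\delta\chi\theta\theta'\,\dx t$. So we use \eqref{eq:freeze} with $\Theta=v^2\chi$ and $h=r/2$. For $r'\ge3$ we have $\chi(r')\le1/(8r'^2)$ and $1-\chi(r')\ge0.98$. Hence $\Theta-\pi\le-v^2/(3r^2)$ on $[r/2,3r/2]$. The last factor in \eqref{eq:freeze} is at most
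\[
\exp\Bigl(-\frac{\kappa}{150r^2}\Bigr)+\frac{4C_\kappa}{dr^2}.
\]
For large $d$ this is at most $1-c/r^2$, uniformly in $r\ge6$.

\emph{The case $r<6$.} Use \eqref{eq:g} for both points, with $g=v/(1+\chi(r))$. Take $\theta=\theta'=g$ and $\Theta=g^2(1+\chi)$. Then $\E[w(x)w(y)F(Z_\delta)]$ is at most $4e^{(v^2-2gv)\delta}$ times the left side of \eqref{eq:freeze}, and $v^2-2gv\le0$. The inequality $r^2\le2\sinh(r^2/2)$ says that $\chi/(1+\chi)\le(1-\chi)/r^2$. Therefore
\[
v^2-2gv+\Theta(r)-\pi(r)=\frac{v^2\chi(r)}{1+\chi(r)}-\pi(r)\le-\eta\,\pi(r)\le-\frac{\eta v^2}{40}.
\]
The functions $\Theta/v^2$ and $\pi/v^2$ are Lipschitz with absolute constants. So there is $h$, depending only on $\eta$, such that $v^2-2gv+(\Theta-\pi)(r')\le-\eta v^2/80$ for $|r'-r|\le h$. Consequently
\[
\E[w(x)w(y)F(Z_\delta)]\le\Bigl(4e^{-\eta\kappa/4000}+\frac{4C_\kappa}{dh^2}\Bigr)F(z).
\]
This is at most $F(z)/2$ if first $\kappa$ and then $d$ are large.
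\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
From now on constants may depend on $d$. By \eqref{eq:repr},
\[
\E[w(x)w(y)]\le\tilde\E\exp\int_0^\delta v^2\chi(|Z_t|)\,\dx t\le1+C(1+|z|)^{-s-2},
\]
because the integral is bounded and $\sup_{t\le\delta}|Z_t-z|$ has all moments, uniformly in $z$. Since $F(z)\ge|z|^{-s}$, Lemma \ref{lem:step} shows that for large $C_1$,
\[
\E\bigl[w(x)w(y)(1+C_1F(Z_\delta))\bigr]\le1+C_1F(z).
\]
Let $\bar w_n(x)$ be the product of the weights $w$ along the trajectory of $x$ over $n$ steps of length $\delta$. By iteration, $\E[\bar w_n(x)\bar w_n(y)]\le1+C_1F(y-x)$.

Put $v'=v-3/\sqrt\delta$. Let $\Gamma_n(x)$ be the event that $\langle\f_{j\delta}(x)-x,e\rangle\ge v'j\delta-R$ for all $j\le n$. Under $\bar w_n(x)\,\dx\PP$ the steps are independent and identically distributed. By \eqref{eq:mean} and the strong law of large numbers, $\inf_n\E[\bar w_n(x);\Gamma_n(x)]\to1$ as $R\to\infty$.

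Let $\nu$ be a compactly supported probability measure with $I_s(\nu):=\iint|x-y|^{-s}\,\dx\nu\,\dx\nu<\infty$. As $s<d-1$, averaging over directions shows that $e$ can be chosen with $\iint F(y-x)\,\dx\nu\,\dx\nu\le CI_s(\nu)$. Apply the second moment inequality to $\int\bar w_n\mathbf 1_{\Gamma_n}\,\dx\nu$. Let $n\to\infty$, using compactness as in Lemma \ref{lem:second}, and then let $R\to\infty$. In view of \eqref{eq:apriori},
\[
\PP\Bigl(\exists x\in\operatorname{supp}\nu:\ \liminf_{t\to\infty}|\f_t(x)|/t\ge v'\Bigr)\ge\frac1{1+CI_s(\nu)}.
\]

Take a probability measure on $\X$ with finite $s$-energy. Apply the last bound to its image $\nu$ under $\f_{t_0}$ and to the flow after time $t_0$. Lemma \ref{lem:spread} is available with $\gamma=(d-2)/2$ by the proof of Lemma \ref{lem:adm}(c), so $\E I_s(\nu)\to0$ as $t_0\to\infty$. Hence almost surely some $x\in\X$ has $\liminf_t|\f_t(x)|/t\ge v'$. Finally,
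\[
v'\ge\bigl(1-3\sqrt{50/\kappa}\bigr)\sqrt{1-2\eta}\;K(\Delta),
\]
and we choose $\eta$ small and $\kappa$ large. None of the requirements on $d$ depends on $\X$. The upper bound $d/2$ follows from Theorem \ref{thm:main}(i).
\end{proof}

\subsection{Points with a prescribed velocity}

We use the following codimension principle \cite[Lemma 3.4]{kpx}. Let $\mathcal A\subset[0,1]^d$ be a random set with a jointly measurable indicator function. If each deterministic compact subset of $[0,1]^d$ of Hausdorff dimension greater than $\Delta$ meets $\mathcal A$ almost surely, then $\dim_H\mathcal A\ge d-\Delta$ almost surely.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\dim_H\X>\Delta$. Since $K$ is strictly increasing on $[0,\Delta_0]$, there is a noninteger $s<\min(\dim_H\X,\Delta_0)$ with $2p(s)>|\theta|^2$. Apply Lemma \ref{lem:follow} with the admissible pair $(\Delta_0,K(\Delta_0))$, with $\rho=|\theta|$ and with the constant control $\theta$. Letting $t_0\to\infty$ shows that $\X$ meets $\mathcal B_\theta$ almost surely. The codimension principle gives $\dim_H\mathcal B_\theta\ge d-\Delta$.

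Conversely, let $0\le\Delta'<\Delta$. Choose $\Lambda$ and $\delta>0$ with $K(\Delta')^2/2<\Lambda<\Lambda+\delta<|\theta|^2/2$, and use Lemma \ref{lem:hit}(a) with $\Delta'$ and $\theta_j=\theta$. Every $x\in\mathcal B_\theta$ belongs, for all large $n$, to the set
\[
\{x:S_n(x)\ge(\Lambda+\delta)n\tau,\ |\f_{n\tau}(x)|\le n^2\}.
\]
This set has a cover with $\E\sum_ir_i^{d-\Delta'}\le Cn^{2d}e^{-\delta n\tau}$, which is summable in $n$. So $\mathcal B_\theta$ has zero $(d-\Delta')$-dimensional Hausdorff measure almost surely. Let $\Delta'\uparrow\Delta$. The explicit formula follows from Lemma \ref{lem:adm}(a) by solving $2\mu_1\Delta+\beta_L\Delta^2=|\theta|^2$.
\end{proof}

\appendix

\section{Estimates on the covariance tensor}

\begin{lemma}\label{lem:adm}
Assume \eqref{eq:decay}.
\begin{enumerate}
\item[(a)] If $d\ge3$ and $\mu_1>0$, then all sufficiently small pairs $(s,v)$ are admissible.
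\item[(b)] For every $C_0$ there is $c_1\in(0,1/2)$ such that, if \eqref{eq:one1} and \eqref{eq:one2} hold and $d\ge1/c_1$, then $(c_1d,c_1d)$ is admissible.
\item[(c)] For the Gaussian flow, $(s,v)$ is admissible if $s\le(d-2)/2$ and $v^2+s+1<(d-2)^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:decay} and $Db(0)=0$, the bound \eqref{eq:one2} always holds with some $C_0$. Each $H\in\mathcal H_s$ is a nonnegative combination of rank one projections with total weight at most $s$. Hence, for $|\theta|\le v$,
\begin{equation}\label{eq:UV}
|V|\le\frac{C_0(v+s)^2}{1+r^2},\qquad|U|\le\frac{2C_0\,s\,r}{1+r^2}.
\end{equation}

(a) Use the variable $u=\log r$, and put
\[
m(u)=(d-1)\frac{1-B_N(r)}{1-B_L(r)}-1.
\]
This continuous function has the positive limits $2\mu_1/\beta_L$ at $-\infty$ and $d-2$ at $+\infty$. So there is a smooth, compactly supported $q$ with $\int q=0$ and $\inf(m+q)>0$. Indeed, one takes a large positive bump over the region where $m$ is small, and compensates it by a long, shallow negative bump far away. Define a gauge by $r\ell'(r)=\exp\int_{-\infty}^uq$. Then
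\[
\cL\ell=\frac{1-B_L}{r^2}\,(m+q)\,r\ell'\ge\frac{c}{1+r^2},\qquad(1-B_L)(\ell')^2\le\frac{C}{1+r^2}.
\]
Fix $\gamma>0$ so small that the first two terms of $\Psi_\gamma$ sum to at least $c\gamma/(2(1+r^2))$. By \eqref{eq:UV} and the boundedness of $r\ell'$, the other terms are at most half as large when $s\le\gamma$ and $v$ are small enough.

(b) Take $\ell=\log r$ and $\gamma=(d-1)/(2C_0)-1$. By \eqref{eq:one1}, the first two terms of $\Psi_\gamma$ sum to
\[
\frac{\gamma}{r^2}\bigl((d-1)(1-B_N)-(\gamma+1)(1-B_L)\bigr)\ge\frac{\gamma(d-1)}{2C_0(1+r^2)}.
\]
For $s=v=c_1d$, \eqref{eq:UV} bounds the other terms by $C_0(4c_1^2d^2+2c_1d\gamma)/(1+r^2)$. If $c_1$ is small in terms of $C_0$ and $d\ge1/c_1$, then $\gamma\ge d/(4C_0)\ge s$, and the second bound is at most half of the first.

(c) Take $\ell=\log r$ and $\gamma=(d-2)/2$, and write $\chi=e^{-r^2/2}$. Direct differentiation gives
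\[
U=\chi\,(H+H')z,\qquad V=\chi\,\bigl(\langle\theta+Hz,\theta-H'z\rangle+\tr HH'\bigr).
\]
Thus $\langle U,z\rangle\ge0$. We use $\langle x,y\rangle\le|x+y|^2/4$, $\|H-H'\|\le1$ and $\tr HH'\le s$, followed by the Cauchy--Schwarz inequality, to get
\[
V\le\chi\bigl((v+r/2)^2+s\bigr)\le\chi\,(1+r^2/4)(v^2+1+s)\le2(v^2+1+s)\frac{1-\chi}{r^2}.
\]
The last step is the inequality $e^{r^2/2}-1\ge r^2/2+r^4/8$. The first two terms of $\Psi_\gamma$ sum to $(d-2)^2(1-\chi)/(4r^2)$. Since $(1-\chi)/r^2\ge1/(2+r^2)$, we conclude that
\[
\Psi_\gamma\ge\frac{2}{2+r^2}\Bigl(\frac{(d-2)^2}{8}-v^2-s-1\Bigr).\qedhere
\]
\end{proof}

\end{document}
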